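\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Hermitian-Yang-Mills metrics without gluing]{Hermitian-Yang-Mills metrics through conifold transitions without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dvol}{d{\rm vol}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\del\dbar}
\newcommand{\Xo}{X^{\circ}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Let $X\rightarrow \underline{X}\leadsto X_t$ be a conifold transition starting from a K\"ahler Calabi-Yau threefold. Collins-Picard-Yau proved that, for small $t$, the bundle $T^{1,0}X_t$ carries a metric which is Hermitian-Yang-Mills for the Fu-Li-Yau balanced metric, and which near the vanishing cycles approaches a multiple of the Candelas-de la Ossa metric at a polynomial rate. We give a short proof of this theorem by a priori estimates on $X_t$. It requires neither a solution on the singular fiber nor any analysis of the linearized equation.
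\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler threefold with trivial canonical bundle and finite fundamental group. A conifold transition $X\rightarrow\underline{X}\leadsto X_t$ collapses disjoint $(-1,-1)$ curves in $X$ to nodes $p_i$, and then deforms the nodes according to the local model
\begin{equation}\label{eq:model}
V_t=\{z_1^2+z_2^2+z_3^2+z_4^2=t\}\subset\mathbb{C}^4 .
\end{equation}
This construction of Clemens and Friedman \cite{Fried} underlies Reid's proposal \cite{Reid} for connecting Calabi-Yau threefolds of different topological types. Since $X_t$ need not be K\"ahler, one looks for a replacement for Yau's Ricci-flat metrics \cite{Yau}. Heterotic string theory suggests the Strominger system \cite{Strom}. Up to a conformal change, two of its three equations read
\[
d\omega^2=0,\qquad \omega^2\wedge F_H=0,
\]
where $\omega$ is a hermitian metric on $X_t$ and $H$ is a hermitian metric on a holomorphic bundle.

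Fu-Li-Yau \cite{FLY} solved the first equation on $X_t$. Chuan \cite{Chuan} solved the second for deformations of stable bundles that are trivial near the contracted curves. The tangent bundle is not of this kind, and it was treated by Collins-Picard-Yau. Their result involves the Ricci-flat K\"ahler metric $g_{co,t}$ on $V_t$ found by Candelas-de la Ossa \cite{CO}.

\begin{thm}[Collins-Picard-Yau \cite{CPY}, Theorem 1.1]\label{thm:CPY}
Let $g_t$ be the Fu-Li-Yau metric on $X_t$ and $\omega_t$ its $(1,1)$ form. For every sufficiently small $t\neq0$ there is a hermitian metric $H_t$ on $T^{1,0}X_t$ with $\omega_t^2\wedge F_{H_t}=0$. Moreover, there are positive constants $\lambda,c_i,d_i,C_k$, independent of $t$, such that for all $k\geq 0$
\[
|\nabla^k_{g_{co,t}}(g_t-c_ig_{co,t})|_{g_{co,t}}+|\nabla^k_{g_{co,t}}(H_t-d_ig_{co,t})|_{g_{co,t}}\leq C_k|t|^{\lambda}\|z\|^{-\frac23k}
\]
on the region $\mathcal{R}_\lambda=\{\|z\|^2\leq|t|^{\frac{3}{3+\lambda}}\}$ of the local model at $p_i$.
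\end{thm}

The only proof known to us is the gluing argument of \cite{CPY}; see \cite{Collins} for a survey. One first solves the equation on $X$ for a degenerating sequence of balanced metrics, and proves a $C^0$ estimate and a Calabi-type estimate to obtain a solution on $\underline{X}$. One then finds the asymptotics of this solution at the nodes and glues it to $g_{co,t}$. Finally one inverts the linearized operator uniformly in weighted H\"older spaces and applies a fixed point theorem.

The goal of this paper is to prove Theorem~\ref{thm:CPY} by estimating $H_t$ directly. Write $r=\|z\|^{2/3}$ near the nodes. We will show the following.

\begin{thm}\label{thm:main}
There are $\alpha\in(0,1)$ and positive constants $r_1,c_i,d_i,C,C_k$ such that the following hold for all sufficiently small $t\neq0$.
\begin{itemize}
\item[$(i)$] The bundle $T^{1,0}X_t$ is $\omega_t$-stable, and it has a Hermitian-Yang-Mills metric $H_t$ with $C^{-1}g_t\leq H_t\leq Cg_t$ on $X_t$.
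\item[$(ii)$] On the region $\{r\leq r_1\}$ at $p_i$ we have, for all $k\geq0$,
\begin{align}
|\nabla^k_{g_{co,t}}(g_t-c_ig_{co,t})|_{g_{co,t}}&\leq C_k|t|^{1/3}r^{-k},\label{eq:main-g}\\
|\nabla^k_{g_{co,t}}(H_t-d_ig_{co,t})|_{g_{co,t}}&\leq C_kr^{\alpha-k}.\label{eq:main-H}
\end{align}
\end{itemize}
\end{thm}

Theorem~\ref{thm:CPY} follows with $\lambda=\alpha/4$, because $r\leq|t|^{1/4}$ on $\mathcal{R}_\lambda$.

The proof rests on three observations. First, stability of $T^{1,0}X_t$ and the $C^0$ bound for $H_t$ follow from one compactness statement, since a failure of either produces a subsheaf destabilizing $T^{1,0}X$. Second, the inequality needed for the $C^0$ bound is the Chern-Weil formula for the diagonal in $T^{1,0}X_t\oplus T^{1,0}X_t$. Third, the deviation of $H_t$ from the local model is controlled by a subharmonic function. It is therefore enough to prove decay on nearly conical annuli, and the maximum principle carries the estimate to the vanishing cycle.

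\begin{rk}
Several ideas are taken from earlier work. The blow-up scheme for the $C^0$ bound is that of Uhlenbeck-Yau \cite{UY}. It is run on the small resolution in \cite[Section 3]{CPY}, and for other varying backgrounds in \cite{CGNPPW,Klem}. From \cite{CPY} we take the use of the maximum principle near the nodes, the extension of the limiting subsheaf and the computation of its degree by cutoff, and the proof of Lemma~\ref{lem:g}. Deducing decay from a Poincar\'e inequality is due to Jacob-S\'a Earp-Walpuski \cite{JSW}, and is done on the cone in \cite[Section 4]{CPY}. Our use of the weak Harnack inequality follows the regularity theory of harmonic maps; see \cite{GH}.
\end{rk}

\begin{rk}
No result of \cite{CPY} is assumed. Besides textbook material, Yau's theorem and the constructions of $g_{co,t}$ and $g_t$, we quote the Li-Yau theorem and the regularity theorem for weakly holomorphic subbundles. Both are stated in Section~\ref{sec:notation}, and both are also used in \cite{CPY}.
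\end{rk}

The paper is organized as follows. Section~\ref{sec:geometry} describes the background metrics and proves \eqref{eq:main-g}. Section~\ref{sec:C0} proves part $(i)$ of Theorem~\ref{thm:main}, and Section~\ref{sec:decay} proves \eqref{eq:main-H}.

\section{The geometry of the smoothing}\label{sec:geometry}

We work in the setting of \cite{FLY,CPY}. Let $Z\subset X$ be the union of the contracted curves, and identify $\Xo=X\setminus Z$ with the regular part of $\underline{X}$. The smoothing is a proper holomorphic map $\mu:\mathcal{X}\rightarrow\mathbb{D}$ from a complex fourfold to a disc, with $\mu^{-1}(t)=X_t$ and $\mu^{-1}(0)=\underline{X}$. It is a submersion away from the nodes, and $\mu=\sum z_a^2$ in coordinates centered at each $p_i$. We shrink $\mathbb{D}$ whenever convenient, and extend $r=\|z\|^{2/3}$ to a bounded, smooth, positive function on $\mathcal{X}\setminus\{p_i\}$. Near the nodes,
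\begin{equation}\label{eq:r-t}
|t|^{1/3}\leq r\quad\text{on }X_t .
\end{equation}

Near any point of $\Xo$ there are holomorphic coordinates $(w,t)$ on $\mathcal{X}$ with $\mu=t$, in which tensors on $X_t$ become functions of $w$. Convergence of tensors on $X_t$ to a tensor on $\Xo$ always refers to such coordinates. Constants $C,c>0$ may change from line to line and never depend on $t$.

\subsection{The local model}
The Candelas-de la Ossa metric is $\omega_{co,t}=\ddb f_t(\|z\|^2)$, where
\[
f_t'(s)=\frac{\big(s\sqrt{s^2-|t|^2}-|t|^2\cosh^{-1}(s/|t|)\big)^{1/3}}{\sqrt{s^2-|t|^2}},\qquad f_0'(s)=s^{-1/3}.
\]
It is K\"ahler and Ricci-flat, and the holomorphic volume form $dz_1\wedge\dots\wedge dz_4/d\mu$ has constant length, independent of $t$; see \cite{CO} or \cite[Section 2.2]{Chuan}. Away from $z=0$ the metric depends continuously on $t$ in the $C^\infty_{loc}$ topology. The metric $g_{co,0}$ is a cone over $S^2\times S^3$, with radius a multiple of $r$. For $\rho>0$, the map $S_\rho(z)=\rho^{3/2}z$ sends $V_{t/\rho^3}$ to $V_t$ and satisfies
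\begin{equation}\label{eq:scaling}
S_\rho^*r=\rho r,\qquad S_\rho^*g_{co,t}=\rho^2g_{co,t/\rho^3}.
\end{equation}

\begin{lem}\label{lem:model}
The following hold uniformly in $t$.
\begin{itemize}
\item[$(i)$] Each $x\in V_t\setminus\{0\}$ is the center of a holomorphic chart $\overline{B}_1\subset\mathbb{C}^3$ on which $\frac12r(x)\leq r\leq2r(x)$, and on which the matrix $r(x)^{-2}g_{co,t}$ and its inverse are bounded in every $C^k$, independently of $x$.
\item[$(ii)$] $|Rm_{g_{co,t}}|\leq Cr^{-2}$ and $\ddb r\geq cr^{-1}\omega_{co,t}$.
\item[$(iii)$] ${\rm Vol}_{g_{co,t}}\{r\leq\rho\}\leq C\rho^6$ for all $\rho>0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:scaling} it suffices to check $(i)$ and $(ii)$ at points of the unit sphere of $\mathbb{C}^4$. This set is compact, and along it $\mu$ is a submersion and $\|z\|^{2/3}$ is strictly plurisubharmonic. In the same way, compactness of $\{\frac12\leq r\leq1\}\subset\mathbb{C}^4$ gives ${\rm Vol}\{\rho/2\leq r\leq\rho\}\leq C\rho^6$. Summing over dyadic scales gives $(iii)$.
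\end{proof}

\subsection{The Fu-Li-Yau metrics}
We recall what we need of the construction in \cite{FLY}; see also the summary in \cite[Section 2.3]{Chuan}. It starts from a K\"ahler metric $\omega_X$ on $X$.

\begin{prop}[Fu-Li-Yau \cite{FLY}]\label{prop:FLY}
There are constants $r_0,c_i>0$, a hermitian metric $\omega_0=\hat\omega_0$ on $\Xo$, and hermitian metrics $\hat\omega_t$ on $X_t$ for small $t\neq0$, with the following properties.
\begin{itemize}
\item[$(i)$] $\hat\omega_t=c_i\omega_{co,t}$ on the region $\{r\leq2r_0\}$ at $p_i$, including for $t=0$. As $t\rightarrow0$, $\hat\omega_t\rightarrow\omega_0$ smoothly on compact subsets of $\Xo$.
\item[$(ii)$] $\omega_0^2=\omega_X^2+\ddb(\Psi+\Xi)$, where $\Psi$ is a smooth $(1,1)$ form on $X$, and $\Xi$ is a smooth $(1,1)$ form on $\Xo$ with $|\Xi|_{g_0}$ bounded.
\item[$(iii)$] For $t\neq0$ the balanced Fu-Li-Yau metric $\omega_t$ is given by
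\[
\omega_t^2=\hat\omega_t^2+\theta_t+\bar\theta_t,\qquad\theta_t=\del\dbar^\dagger\del^\dagger\gamma_t,\qquad\dbar\theta_t=-\dbar\hat\omega_t^2,
\]
where $\gamma_t$ is a $(2,3)$ form and adjoints refer to $\hat\omega_t$. For every $\kappa<\frac23$ we have $\sup_{X_t}|\theta_t|_{\hat g_t}=O(|t|^\kappa)$.
\end{itemize}
\end{prop}

Item $(ii)$ is the formula defining $\omega_0$ in \cite[Section 2]{FLY}. There $\Xi=\chi\,\omega_{co,0}$ on a tubular neighborhood of each curve, with $\chi$ bounded and constant near the boundary. Since $\omega_{co,0}$ is closed, we may subtract this constant and extend by zero. The explicit expression for $\omega_{co,0}$ in the same section shows that, near $Z$, its eigenvalues with respect to $\omega_X$ are comparable to $r^2,r^{-1},r^{-1}$. Hence
\begin{equation}\label{eq:compare}
cr^2\omega_X\leq\omega_0\leq Cr^{-1}\omega_X,\qquad\omega_0^3\leq C\omega_X^3\qquad\text{on }\Xo.
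\end{equation}

We take $r_0$ so small that $\{r\leq2r_0\}\subset\mathcal{X}$ is a disjoint union of coordinate balls around the nodes. Let $U_{i,t}$ be the part of $X_t\cap\{r\leq r_0\}$ in the $i$-th ball. The next lemma contains \eqref{eq:main-g}.

\begin{lem}\label{lem:g}
On $U_{i,t}$ we have
\[
|\nabla^k_{g_{co,t}}(g_t-c_ig_{co,t})|_{g_{co,t}}\leq C_kr^{-k}\sup_{X_t}|\theta_t|_{\hat g_t}\leq C_k|t|^{1/3}r^{-k}.
\]
\end{lem}

\begin{proof}
On $\{r\leq2r_0\}$ the metric $\hat\omega_t$ is K\"ahler. There $\dbar\theta_t=0$, and $\dbar^\dagger\theta_t=0$ because $\dbar^\dagger$ anticommutes with $\del$. Thus $\theta_t$ is harmonic for $g_{co,t}$. In the chart of Lemma~\ref{lem:model} at $x\in U_{i,t}$, interior estimates give $\|r(x)^{-4}\theta_t\|_{C^k(B_{1/2})}\leq C_k\sup|\theta_t|$. The lemma follows, since $\omega\mapsto\omega^2$ is pointwise a diffeomorphism from positive $(1,1)$ forms to positive $(2,2)$ forms.
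\end{proof}

\subsection{Notation and standard results}\label{sec:notation}
For $\omega=\sqrt{-1}g_{\bar kj}dz^j\wedge d\bar z^k$ and a bundle metric $H$ we write
\[
\sqrt{-1}\Lambda_\omega F_H=-g^{j\bar k}\del_{\bar k}(H^{-1}\del_jH),\qquad\Delta=g^{j\bar k}\del_j\del_{\bar k},\qquad\dvol=\omega^3/3!.
\]
We call $H$ Hermitian-Yang-Mills if $\Lambda_\omega F_H=0$, that is, $\omega^2\wedge F_H=0$. If $\omega$ is balanced, then $\Delta$ is a constant multiple of the Laplace-Beltrami operator. In particular it is symmetric and of divergence form. The local maximum principle and the weak Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} therefore hold in a chart, with constants that depend on $g$ only through its upper and lower bounds.

Let $(E,K)$ be a hermitian holomorphic bundle over a hermitian threefold, and let $\mathcal{S}\subset E$ be a saturated subsheaf of rank $k$. It is a subbundle outside an analytic set of codimension at least $2$, and the orthogonal projection $\pi$ onto it satisfies
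\begin{equation}\label{eq:weak}
\pi\in W^{1,2}_{loc},\qquad\pi=\pi^\dagger=\pi^2,\qquad(I-\pi)\dbar\pi=0.
\end{equation}
The line bundle $L=\det\mathcal{S}$ has a natural map $\sigma:L\rightarrow\Lambda^kE$, vanishing only in codimension at least $2$. Fix a smooth metric on $L$, and put $\beta=\sqrt{-1}F_L$ and $\varphi=\log|\sigma|^2$. The Chern-Weil formula is
\begin{equation}\label{eq:CW}
\tfrac12(\beta-\ddb\varphi)\wedge\omega^2=\big(\Tr(\pi\sqrt{-1}\Lambda_\omega F_K)-|\dbar\pi|^2\big)\dvol .
\end{equation}
Where $\sigma\neq0$, this is the trace of the Gauss-Codazzi equation \cite{Kob}. It holds everywhere in the sense of currents, because $\varphi$ is locally plurisubharmonic up to a smooth function, and closed positive $(1,1)$ currents have no mass on analytic sets of codimension at least $2$ \cite[Chapter III]{Dem}.

On a compact balanced threefold the integral of \eqref{eq:CW} is $\deg\mathcal{S}=\frac12\int\beta\wedge\omega^2$. A bundle $E$ of degree zero is stable if $\deg\mathcal{S}<0$ whenever $0<k<{\rm rk}\,E$.

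\begin{thm}[Li-Yau \cite{LY}]\label{thm:LY}
A stable bundle of degree zero over a compact balanced manifold has a Hermitian-Yang-Mills metric.
\end{thm}

\begin{thm}[Uhlenbeck-Yau \cite{UY}; see also \cite{Pop}]\label{thm:UY}
An endomorphism $\pi$ of $E$ satisfying \eqref{eq:weak} agrees almost everywhere with the orthogonal projection onto a saturated coherent subsheaf.
\end{thm}

Theorem~\ref{thm:UY} is a local result and does not require the base to be compact.

\section{Hermitian-Yang-Mills metrics on the smooth fibers}\label{sec:C0}

In this section we prove part $(i)$ of Theorem~\ref{thm:main}. We construct reference metrics $K_t$, uniformly equivalent to $g_t$, and show:

\begin{thm}\label{thm:C0}
For small $t\neq0$ the bundle $T^{1,0}X_t$ is $\omega_t$-stable. It has a Hermitian-Yang-Mills metric $H_t$ such that $h_t=K_t^{-1}H_t$ satisfies
\[
\det h_t=1,\qquad C^{-1}I\leq h_t\leq CI .
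\]
\end{thm}

\subsection{Reference metrics}
We first note that the canonical bundle $\mathcal{K}$ of $\mathcal{X}$ is trivial after shrinking $\mathbb{D}$. Its restriction to the normal space $\underline{X}$ is trivial off the nodes, and hence trivial. By the Leray sequence, $H^1(\underline{X},\mathcal{O})$ injects into $H^1(X,\mathcal{O})$, which vanishes as $X$ is K\"ahler with $b_1=0$. The exact sequence
\[
0\rightarrow\mathcal{K}\xrightarrow{\ t\ }\mathcal{K}\rightarrow\mathcal{K}|_{\underline{X}}\rightarrow0
\]
then shows that $t$ acts surjectively on the stalk $(R^1\mu_*\mathcal{K})_0$. This stalk vanishes by Grauert's coherence theorem and Nakayama's lemma. So a trivializing section over $\underline{X}$ extends to a section $\Omega$ of $\mathcal{K}$ near $\underline{X}$, which we may assume has no zeros.

Let $\Omega_t=\Omega/d\mu$ be the induced holomorphic volume form on $X_t$, and define
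\[
K_t=|\Omega_t|_{\hat g_t}^{2/3}\,\hat g_t,\qquad\Theta_t=\sqrt{-1}\Lambda_{\omega_t}F_{K_t}.
\]
For $t=0$ these are defined on $\Xo$. The conformal factor is chosen so that $|\Omega_t|_{K_t}=1$. Near $p_i$, the form $\Omega$ is a holomorphic multiple of $dz_1\wedge\dots\wedge dz_4$. Therefore
\begin{equation}\label{eq:K-local}
K_t=|a_i(z)|^{2/3}g_{co,t}\quad\text{on }U_{i,t},
\end{equation}
where $a_i$ is a nowhere vanishing holomorphic function on a ball in $\mathbb{C}^4$, independent of $t$. It follows that $K_t$ is uniformly equivalent to $g_t$ on $X_t$. From now on we measure endomorphisms with $K_t$, and use $g_t$ for forms, integrals and $\Delta$.

On compact subsets of $\Xo$ we have $K_t\rightarrow K_0$ smoothly and $\omega_t\rightarrow\omega_0$ uniformly, so $\Theta_t\rightarrow\Theta_0$ uniformly. On $U_{i,t}$ we have $F_{K_t}=F_{g_{co,t}}$, since $\log|a_i|$ is pluriharmonic. As $g_{co,t}$ is Ricci-flat, Lemmas~\ref{lem:model} and \ref{lem:g} give $|\Theta_t|\leq C|t|^{1/3}r^{-2}$ there. Using \eqref{eq:r-t} and Lemma~\ref{lem:model} again, we obtain
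\begin{equation}\label{eq:Theta}
|\Theta_t|\leq Cr^{-1}\ \text{ on }X_t,\qquad\int_{X_t\cap\{r\leq\delta\}}|\Theta_t|\leq C\delta^5,\qquad\Delta r\geq cr^{-1}\ \text{ on }U_{i,t}.
\end{equation}

\subsection{A compactness statement}
The next proposition is where the stability of $T^{1,0}X$ enters. Let us recall why that bundle is $\omega_X$-stable. The class $[\omega_X]$ contains a Ricci-flat metric \cite{Yau}. If its holonomy were reducible, the compact universal cover of $X$ would split off a flat, compact, simply connected curve, which is impossible. So $T^{1,0}X$ has an irreducible Hermitian-Yang-Mills connection, and is stable \cite[Chapter V]{Kob}. The same is then true of its dual $\Lambda^2T^{1,0}X$.

\begin{prop}\label{prop:compact}
Let $t_j\rightarrow0$ with $t_j\neq0$. Let $P_j$ be self-adjoint $W^{1,2}$ endomorphisms of $(T^{1,0}X_{t_j},K_{t_j})$ such that $0\leq P_j\leq I$ and
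\begin{equation}\label{eq:destab}
\int_{X_{t_j}}|\dbar P_j|^2\leq\int_{X_{t_j}}\Tr(P_j\Theta_{t_j}).
\end{equation}
Then a subsequence converges weakly in $W^{1,2}_{loc}(\Xo)$ and almost everywhere. If its limit $\pi$ satisfies \eqref{eq:weak}, then $\pi=0$ or $\pi=I$.
\end{prop}

\begin{proof}
The right side of \eqref{eq:destab} is bounded by \eqref{eq:Theta}. Since $P_j$ is self-adjoint, $\dbar P_j$ controls its full covariant derivative, and Rellich's theorem gives the subsequence. Let $\eta_\delta=\eta(r/\delta)$, where $0\leq\eta\leq1$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Weak lower semicontinuity, \eqref{eq:destab} and \eqref{eq:Theta} give
\begin{equation}\label{eq:limit}
\int_{\Xo}\eta_\delta\big(\Tr(\pi\Theta_0)-|\dbar\pi|^2\big)\geq-C\delta^5 .
\end{equation}

Assume that $\pi$ satisfies \eqref{eq:weak}. By Theorem~\ref{thm:UY} it defines a saturated subsheaf $\mathcal{S}$ over the connected manifold $\Xo$. Suppose its rank $k$ is $1$ or $2$.

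We first extend $\det\mathcal{S}$ over $Z$. In a local frame of $\Lambda^kT^{1,0}X$ near a point of $Z$, the ratios of the homogeneous coordinates of the line $\det\mathcal{S}$ are meromorphic functions off $Z$. They extend meromorphically by Levi's theorem \cite[Chapter II]{Dem}, since $Z$ has codimension $2$. Clearing denominators and common factors gives a local holomorphic generator of this line which vanishes only in codimension at least $2$, and such a generator is unique up to a unit. Thus $L=\det\mathcal{S}$ and $\sigma:L\rightarrow\Lambda^kT^{1,0}X$ extend to $X$. Choose a smooth metric on $L$ over $X$, with curvature form $\beta$. Stability of $\Lambda^kT^{1,0}X$ gives
\begin{equation}\label{eq:negative}
\int_X\beta\wedge\omega_X^2<0 .
\end{equation}

Now apply \eqref{eq:CW} on $\Xo$ with the metrics $K_0$ and $\omega_0$. By Proposition~\ref{prop:FLY}$(ii)$ and integration by parts, twice the left side of \eqref{eq:limit} equals
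\[
\int\eta_\delta\,\beta\wedge(\omega_X^2+\ddb\Psi)+\int\ddb\eta_\delta\wedge\beta\wedge\Xi-\int\varphi\,\ddb\eta_\delta\wedge\omega_0^2 .
\]
Call these terms (I), (II) and (III). With respect to $g_0$, the form $\ddb\eta_\delta$ is bounded by $C\delta^{-2}$, and its support has volume at most $C\delta^6$.

\smallskip
$\bullet$ Term (I) tends to $\int_X\beta\wedge\omega_X^2$ as $\delta\rightarrow0$, by Stokes' theorem on $X$.

\smallskip
$\bullet$ Term (II) is $O(\delta^2)$, since $|\beta|_{g_0}\leq Cr^{-2}$ by \eqref{eq:compare} and $\Xi$ is bounded.

\smallskip
$\bullet$ Term (III). By \eqref{eq:compare}, $\varphi$ differs from $\log|\sigma|^2_{\omega_X}$ by at most $C(1+|\log r|)$. Both $\log|\sigma|^2_{\omega_X}$ and $\log r$ are square integrable on $X$, so $\varphi\in L^2(\omega_0^3)$. By the Cauchy-Schwarz inequality, this term is $O(\delta^{-2}\delta^3)=O(\delta)$.

\smallskip
Letting $\delta\rightarrow0$ in \eqref{eq:limit} gives $\int_X\beta\wedge\omega_X^2\geq0$, which contradicts \eqref{eq:negative}.
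\end{proof}

\subsection{The diagonal subbundle}
We now show that every Hermitian-Yang-Mills metric produces a solution of \eqref{eq:destab}.

\begin{lem}\label{lem:diagonal}
Let $t\neq0$, let $H$ be any Hermitian-Yang-Mills metric on $T^{1,0}X_t$, and put $h=K_t^{-1}H$ and $P=(I+h)^{-1}$. Then
\begin{equation}\label{eq:diagonal}
\int_{X_t}\big(|\dbar P|^2+|h^{1/2}\dbar P|^2\big)\leq\int_{X_t}\Tr(P\Theta_t).
\end{equation}
Moreover, if $\nabla$ denotes the Chern connection of $K_t$, then
\begin{equation}\label{eq:trace}
\Delta\Tr h=|h^{-1/2}\nabla^{1,0}h|^2+\Tr(h\Theta_t).
\end{equation}
\end{lem}

\begin{proof}
Give $T^{1,0}X_t\oplus T^{1,0}X_t$ the metric $K_t\oplus H$, for which $\sqrt{-1}\Lambda F=\Theta_t\oplus0$. The diagonal is a holomorphic subbundle isomorphic to $T^{1,0}X_t$, so it has degree zero. The orthogonal projection of $(v,v')$ to the diagonal is $(x,x)$, where $(I+h)x=v+hv'$. That is,
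\[
\Pi=\begin{pmatrix}P&I-P\\P&I-P\end{pmatrix}.
\]
Integrating \eqref{eq:CW} gives $\int|\dbar\Pi|^2_{K_t\oplus H}=\int\Tr(P\Theta_t)$. The two blocks in the first column of $\dbar\Pi$ contribute $|\dbar P|^2$ and $|h^{1/2}\dbar P|^2$ to $|\dbar\Pi|^2_{K_t\oplus H}$. This proves \eqref{eq:diagonal}.

The Hermitian-Yang-Mills equation reads $g^{j\bar k}\del_{\bar k}(h^{-1}\nabla_jh)=\Theta_t$. Multiplying by $h$ and taking the trace gives \eqref{eq:trace}.
\end{proof}

\subsection{Stability and the $C^0$ estimate}

\begin{proof}[Proof of Theorem~\ref{thm:C0}]
We apply Proposition~\ref{prop:compact} twice.

\smallskip
$\bullet$ \emph{Stability.} Suppose $T^{1,0}X_{t_j}$ is not stable for some sequence $t_j\rightarrow0$. Let $P_j$ be the projection onto a saturated subsheaf of rank $1$ or $2$ and nonnegative degree. It satisfies \eqref{eq:destab}, by \eqref{eq:CW}. The conditions \eqref{eq:weak} and $1\leq\Tr P_j\leq2$ pass to the limit, because $P_j$ converges boundedly almost everywhere and $\dbar P_j$ converges weakly. This contradicts Proposition~\ref{prop:compact}.

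Theorem~\ref{thm:LY} now provides $H_t$ for all small $t\neq0$. The trace of the equation says that $\Delta\log|\Omega_t|^2_{H_t}=0$, so $|\Omega_t|_{H_t}$ is constant. We scale $H_t$ so that this constant is $1$. Then $\det h_t=1$, and it remains to bound $\Tr h_t$ from above.

\smallskip
$\bullet$ \emph{The rescaled limit.} Suppose $m_j=\max\Tr h_{t_j}\rightarrow\infty$ for some $t_j\rightarrow0$, and put $\tilde h_j=h_{t_j}/m_j\leq I$. By \eqref{eq:trace},
\begin{equation}\label{eq:subsol}
\Delta\Tr\tilde h_j\geq|\dbar\tilde h_j|^2-|\Theta_{t_j}|\Tr\tilde h_j .
\end{equation}
Integration gives $\int|\dbar\tilde h_j|^2\leq C$. So a subsequence converges almost everywhere on $\Xo$ to some $h_\infty\geq0$, and $\det h_\infty=\lim m_j^{-3}=0$.

We claim that $h_\infty\neq0$ on a set of positive measure. By \eqref{eq:Theta} and \eqref{eq:subsol} there is a constant $M$ such that $\Tr\tilde h_j+Mr$ is subharmonic on $\{r\leq r_0\}$. Fix $0<\delta\leq r_0$ with $M\delta\leq\frac12$. Since $\max\Tr\tilde h_j=1$, the maximum principle on $\{r\leq\delta\}$ yields points $x_j$ with $r(x_j)\geq\delta$ and $\Tr\tilde h_j(x_j)\geq\frac12$. We may assume they converge to a point of $\Xo$. In a fixed chart around that point, $\Delta\Tr\tilde h_j\geq-C\Tr\tilde h_j$. By the local maximum principle, the $L^2$ norm of $\Tr\tilde h_j$ on this chart is bounded below. The claim follows by dominated convergence.

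\smallskip
$\bullet$ \emph{The limiting projection.} Let $\pi$ be the $K_0$-orthogonal projection onto $\ker h_\infty$. We have just shown that $\pi$ is neither $0$ nor $I$. By dominated convergence,
\[
\pi=\lim_{N\rightarrow\infty}(I+Nh_\infty)^{-1}=\lim_{N\rightarrow\infty}\lim_{j\rightarrow\infty}(I+N\tilde h_j)^{-1}\quad\text{in }L^2_{loc}(\Xo).
\]
Hence $P_j=(I+N_j\tilde h_j)^{-1}\rightarrow\pi$ in $L^2_{loc}$, provided $N_j\rightarrow\infty$ slowly enough. Apply \eqref{eq:diagonal} to the Hermitian-Yang-Mills metric $(N_j/m_j)H_{t_j}$. It shows that $P_j$ satisfies \eqref{eq:destab}, and that
\[
\int_{X_{t_j}}|\tilde h_j^{1/2}\dbar P_j|^2\leq C/N_j\rightarrow0 .
\]
Along a subsequence, $\dbar P_j\rightarrow\dbar\pi$ weakly in $L^2_{loc}$, while $\tilde h_j^{1/2}\rightarrow h_\infty^{1/2}$ boundedly almost everywhere. Therefore $h_\infty^{1/2}\dbar\pi=0$, which means that $(I-\pi)\dbar\pi=0$. So $\pi$ satisfies \eqref{eq:weak}, and this again contradicts Proposition~\ref{prop:compact}.
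\end{proof}

\section{Quantitative convergence to the local model}\label{sec:decay}

In this section we prove \eqref{eq:main-H}, which will complete the proof of Theorem~\ref{thm:main}. The constant $d_i$ can be read off from \eqref{eq:K-local}.

\begin{thm}\label{thm:decay}
Let $H_t$ be as in Theorem~\ref{thm:C0}, and let $d_i=|a_i(0)|^{2/3}$. There are $\alpha\in(0,1)$ and $r_1>0$ such that, for small $t\neq0$ and all $k\geq0$,
\[
|\nabla^k_{g_{co,t}}(H_t-d_ig_{co,t})|_{g_{co,t}}\leq C_kr^{\alpha-k}\quad\text{on }U_{i,t}\cap\{r\leq r_1\}.
\]
\end{thm}

On $U_{i,t}$ the metrics $K_t$ and $g_{co,t}$ are conformal. They therefore induce the same adjoint, norm and connection $\nabla$ on endomorphisms.

\subsection{A Poincar\'e inequality}
For $b>1$ let $D_b=\{b^{-1}\leq r\leq b\}\subset V_\tau$. If $b\leq4$ and $|\tau|$ is small, then $D_b$ is diffeomorphic to $S^2\times S^3\times[0,1]$, and it converges smoothly to the corresponding annulus in $V_0$ as $\tau\rightarrow0$.

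\begin{lem}\label{lem:Poincare}
There are $\tau_0\in(0,1)$ and $C>0$ such that, for $|\tau|\leq\tau_0$, every trace-free self-adjoint endomorphism $s$ of $(T^{1,0}D_2,g_{co,\tau})$ satisfies
\[
\int_{D_2}|s|^2\,\dvol_{g_{co,\tau}}\leq C\int_{D_2}|\nabla s|^2\,\dvol_{g_{co,\tau}} .
\]
\end{lem}

\begin{proof}
The inequality persists under small uniform perturbations of the metric and connection, so it suffices to treat $\tau=0$. By Rellich's theorem, we only have to show that a parallel $s$ vanishes.

If $s\neq0$ is parallel, its three eigenvalues are constant and not all equal. One of them is simple, and defines a parallel line bundle $\ell\subset T^{1,0}D_2$. By the de Rham theorem, the metric is locally the product of a complex curve tangent to $\ell$ and a complex surface. Ricci-flatness forces the curve to be flat, so $\ell$ is flat. As $D_2$ is simply connected, $\ell$ has a parallel section $Y\neq0$.

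On a K\"ahler cone, the Reeb field $\xi=J(r\del_r)$ satisfies $\nabla\xi=J$. Hence
\[
[\xi,Y]=\nabla_\xi Y-\nabla_Y\xi=-\sqrt{-1}\,Y,
\]
and pulling back by the time $\vartheta$ flow of $\xi$ multiplies $Y$ by $e^{-\sqrt{-1}\vartheta}$. But this flow is $z\mapsto e^{3\sqrt{-1}\vartheta/2}z$, which is the identity for $\vartheta=4\pi/3$. Thus $Y=0$, a contradiction.
\end{proof}

\subsection{Decay in $C^0$}

\begin{lem}\label{lem:decay}
There is $\alpha\in(0,\frac12)$ such that $|H_t-d_ig_{co,t}|_{g_{co,t}}\leq Cr^\alpha$ on $U_{i,t}$.
\end{lem}

\begin{proof}
Write $h=h_t$, let $h^\circ$ be its trace-free part, and put $u=\Tr h-3$. The eigenvalues $\nu_a$ of $h$ lie in $[C^{-1},C]$ and have product $1$. So $u=\sum(\nu_a-1-\log\nu_a)$ and $\min\nu_a\leq1\leq\max\nu_a$. It follows that
\begin{equation}\label{eq:u}
c|h-I|^2\leq u\leq C|h-I|^2\leq C|h^\circ|^2 .
\end{equation}
By \eqref{eq:trace}, \eqref{eq:Theta} and the bounds on $h$, there is a constant $M$ such that
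\begin{equation}\label{eq:w}
\Delta(u+Mr)\geq c|\nabla h|^2\quad\text{on }U_{i,t}.
\end{equation}
Put $\rho_t=(|t|/\tau_0)^{1/3}$. For $\rho_t\leq\rho\leq r_0$, the maximum principle gives
\[
m(\rho):=\max_{\{r\leq\rho\}}(u+Mr)=\max_{\{r=\rho\}}(u+Mr)\leq C.
\]

Fix $\rho\in[\rho_t,r_0/4]$ and let $v=m(4\rho)-u-Mr$. Pull back $u$, $v$ and $h$ by $S_\rho$ to $D_4\subset V_\tau$, where $\tau=t/\rho^3$ and $|\tau|\leq\tau_0$. We use the balanced metric $\rho^{-2}S_\rho^*g_t$, which is uniformly equivalent to $g_{co,\tau}$. Both sides of \eqref{eq:w} scale in the same way, so on $D_4$
\[
v\geq0,\qquad-\Delta v\geq c|\nabla h|^2,\qquad\inf_{D_3}v\leq m(4\rho)-m(\rho).
\]
Let $\zeta\geq0$ be a fixed cutoff function of $r$, equal to $1$ on $D_2$ and supported in $D_3$. By \eqref{eq:u} and Lemma~\ref{lem:Poincare},
\[
\int_{D_2}u\leq C\int_{D_2}|\nabla h|^2\leq-C\int\zeta\Delta v=-C\int v\Delta\zeta\leq C\int_{D_3}v .
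\]
The weak Harnack inequality, applied along a chain of balls covering the connected set $D_3$, gives
\[
\int_{D_3}v\leq C\inf_{D_3}v\leq C\big(m(4\rho)-m(\rho)\big).
\]
On $D_2$ we have $m(4\rho)\leq u+v+2M\rho$. Averaging over $D_2$, we find a constant $A>1$, independent of $t$ and $\rho$, with
\[
m(4\rho)\leq A\big(m(4\rho)-m(\rho)+\rho\big).
\]
Choose $\alpha\in(0,\frac12)$ with $4^{-2\alpha}\geq1-A^{-1}$. Then
\[
\rho^{-2\alpha}m(\rho)\leq(4\rho)^{-2\alpha}m(4\rho)+\rho^{1-2\alpha}.
\]
Iterating and summing the geometric series gives $m(\rho)\leq C\rho^{2\alpha}$ for $\rho_t\leq\rho\leq r_0$.

Given $x\in U_{i,t}$, take $\rho=\max\{r(x),\rho_t\}$. By \eqref{eq:r-t} we have $\rho\leq Cr(x)$, so $u(x)\leq m(\rho)\leq Cr(x)^{2\alpha}$. Thus $|h-I|\leq Cr^\alpha$ by \eqref{eq:u}. Finally, \eqref{eq:K-local} gives $|K_t-d_ig_{co,t}|_{g_{co,t}}\leq C\|z\|=Cr^{3/2}$.
\end{proof}

\subsection{Higher estimates}
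It remains to apply interior regularity for small solutions of an elliptic system with quadratic growth in the gradient. We include the classical argument.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $x\in U_{i,t}$ with $\rho=r(x)\leq r_1$, where $r_1\leq r_0/2$ is chosen below. In the chart of Lemma~\ref{lem:model} at $x$, let $H$, $G$ and $g$ be the matrices of $\rho^{-2}H_t$, $\rho^{-2}d_ig_{co,t}$ and $\rho^{-2}g_t$. All three are uniformly equivalent to the identity, and $G$ and $g$ are bounded in every $C^k$. The Hermitian-Yang-Mills equation is
\[
\mathcal{L}H=Q(H),\qquad\mathcal{L}=g^{j\bar k}\del_j\del_{\bar k},\qquad Q(H)=g^{j\bar k}\del_{\bar k}H\,H^{-1}\del_jH .
\]
The matrix $G$ solves the same equation with $\rho^{-2}c_ig_{co,t}$ in place of $g$. By Lemma~\ref{lem:g}, \eqref{eq:r-t} and Lemma~\ref{lem:decay}, the difference $\psi=H-G$ satisfies
\begin{equation}\label{eq:psi}
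\mathcal{L}\psi=Q(H)-Q(G)+\mathcal{E},\qquad\|\mathcal{E}\|_{C^k(B_1)}\leq C_k\rho,\qquad\sup_{B_1}|\psi|\leq C\rho^\alpha .
\end{equation}
In particular $|\mathcal{L}\psi|\leq C(1+|D\psi|^2)$.

We claim that $(1-|y|)|D\psi(y)|\leq1$ on $B_1$ if $r_1$ is small. Otherwise, let $y$ maximize the left side. For $\varepsilon\in(0,\frac12)$ put $s=\varepsilon/|D\psi(y)|$, so that $s\leq\varepsilon(1-|y|)$. On $B_s(y)$ we then have $|D\psi|\leq2|D\psi(y)|=2\varepsilon/s$. The interior gradient estimate for $\mathcal{L}$, which follows from \cite[Theorem 9.11]{GT} by rescaling and Sobolev embedding, gives
\[
\varepsilon=s|D\psi(y)|\leq C\Big(\sup_{B_s(y)}|\psi|+s^2\sup_{B_s(y)}|\mathcal{L}\psi|\Big)\leq C(r_1^\alpha+\varepsilon^2).
\]
This is false if we first fix $\varepsilon$ small and then $r_1$ small, and the claim follows.

Thus $\mathcal{L}\psi$ is bounded on $B_{3/4}$. The $W^{2,p}$ and Schauder estimates now bound $H$ in $C^k(B_{1/2})$ for every $k$. Consequently $Q(H)-Q(G)$ is a linear expression in $\psi$ and $D\psi$ whose coefficients are bounded in every $C^k(B_{1/2})$. Regarding \eqref{eq:psi} as a linear system, we obtain from the Schauder estimates
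\[
\|\psi\|_{C^k(B_{1/4})}\leq C_k\big(\|\psi\|_{C^0(B_{1/2})}+\|\mathcal{E}\|_{C^{k+1}(B_{1/2})}\big)\leq C_k\rho^\alpha .
\]
By Lemma~\ref{lem:model}$(i)$, this gives $|\nabla^k_{g_{co,t}}(H_t-d_ig_{co,t})|_{g_{co,t}}(x)\leq C_k\rho^{\alpha-k}$.
\end{proof}

Lemma~\ref{lem:g}, Theorem~\ref{thm:C0} and Theorem~\ref{thm:decay} together prove Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:CPY}.

\end{document}
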